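\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\spt}{S\!P^2}
\newcommand{\oY}{\overline{Y}{}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Symmetric squares by transfer]
{The symmetric squares of complex and quaternionic projective space,
by transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boote and Ray determined the integral cohomology rings of the symmetric
squares of $\bC P^n$ and $\bH P^n$, using Borel constructions,
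\emph{Pin} bundles, and a preliminary mod $2$ calculation. We give a
short elementary proof of their theorem. It rests on the fact that the
transfer from the cartesian square is surjective in every positive even
dimension. This fact is checked one cell at a time; it makes the
relevant connecting homomorphisms vanish, and it determines all
products. The truncation ideal is then read off from one identity
between power sums. The topological part of the argument applies to any
connected finite complex with only even dimensional cells.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

Symmetric powers have been studied by topologists since Morse's work on
critical points in the 1930s \cite{mor}. Their homology groups were
brought under control over the following decades, notably by Nakaoka
\cite{nak}, Dold \cite{dol}, and Milgram \cite{mil}. Cup products with
integer coefficients have proved more stubborn, even for squares.

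The \emph{symmetric square} $\spt(X)$ of a space $X$ is the quotient of
$X\times X$ by the involution $\iota(x,y)=(y,x)$, and we write
$\pi\colon X\times X\to\spt(X)$ for the projection. The familiar
example $\spt(\bC P^1)\cong\bC P^2$ has torsion free cohomology, but
$2$-torsion appears as soon as $\bC P^1$ is replaced by $\bC P^2$ or
$\bH P^1$.

Let $\bK$ be $\bC$ or $\bH$, and let $d$ be its real dimension. Boote
and Ray \cite{bora} computed the cohomology ring of $\spt(\bK P^n)$,
and our purpose is to give a simpler proof of their result. Cohomology
is integral and unreduced throughout. Take indeterminates $g$ and $h$
of dimensions $d$ and $2d$, and consider the subring
\[
A\;:=\;\bZ[\,h^p/2^{p-1},\;g^qh^s/2^s:p,q\geq1,\;s\geq0\,]
\;\subset\;\bQ[g,h].
\]
It contains the polynomials $r_t=r_t(g,h)$, of dimension $td$, given by
\begin{equation}\label{recur}
r_0=2,\qquad r_1=g,\qquad r_{t+2}=g\,r_{t+1}-(h/2)\,r_t.
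\end{equation}
Adjoin an indeterminate $u_{i,j}$ of dimension $2i+jd+1$ for each pair
of integers with $0<i<jd/2$.

\begin{thm}[{\cite[Theorem 1.1]{bora}}]\label{main}
For any $n\geq1$, there is an isomorphism of graded rings
\[
H^*(\spt(\bK P^n))\;\cong\;A[u_{i,j}]\,/\,J_n,
\]
where $J_n$ is the ideal
\[
(2u_{i,j},\;u_{i,j}u_{k,l},\;u_{i,j}h^p/2^{p-1},\;u_{i,j}g^qh^s/2^s,
\;r_t,\;u_{i,t}:t>n).
\]
\end{thm}

For $\bC P^1$, for instance, no $u_{i,j}$ survives, and the relation
$r_2=0$ reads $h=g^2$. Theorem \ref{full} below is the complete
statement, which also covers $n=\infty$ and the restriction maps.

The proof in \cite{bora} compares $\spt(\bK P^n)$ with the Borel
construction. It identifies the quotient by the diagonal as the Thom
space of a \emph{Pin} bundle, and calculates with characteristic
classes and Leray--Serre spectral sequences. It treats mod $2$
coefficients before integral ones, and $n=\infty$ before finite $n$.
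Boote and Ray also announce a second route, valid for all finite
connected complexes with torsion free, even dimensional cohomology.
That route combines three general results: Gugnin's description of the
ring modulo torsion \cite[Theorem 1]{gug}, Milgram's homology groups in
the form given by Totaro \cite[Theorem 1.2]{tot}, and Nakaoka's mod $2$
calculations \cite{nak}.

None of these results is used here. We prove directly that, if $X$ has
only even dimensional cells, then the transfer
\[
\tau\colon H^k(X\times X)\longrightarrow H^k(\spt(X))
\]
is onto for every even $k>0$, and its target is torsion free. Since
$X\times X$ has no odd dimensional cohomology, connecting homomorphisms
vanish on transferred classes, so the assertion survives the attachment
of each new cell. The same induction counts the torsion classes, and
the projection formula shows that they multiply trivially. The one
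geometric input is that $S^{m-1}\to\bR P^{m-1}$ has degree $2$ when $m$
is even. The outcome is Theorem \ref{even}, whose statement is
anticipated by the announcement in \cite{bora}; our contribution is the
proof.

The ingredients have earlier sources. The transfer is classical
\cite[Chapter III]{bre}, \cite{smi}, and its failure to be surjective
is studied for quotients of manifolds by Menet \cite{men}. Simplicial
models for symmetric and cyclic powers go back to Dold \cite{dol} and
Swan \cite{swa}. Cutting a cyclic power into orbits of products of
cells is a standard device, used for Chow groups by Totaro
\cite[\S8]{tot2}; Chen and Hu \cite{chhu} have recently combined his
results with transfers. The description of the top piece by a real
projective space is well known \cite[\S4.K]{hat}. The closest work is
Gugnin's \cite{gug}, which identifies the image of $\pi^*$ modulo
torsion and also exploits a degree $2$ map, in homology.

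The remaining sections are listed below, and an Appendix tabulates the
projective planes.
\begin{enumerate}
\item[\ref{tr}.] Invariant cochains and transfer
\item[\ref{ev}.] Even complexes
\item[\ref{ps}.] Power sums and truncation.
\end{enumerate}

\section{Invariant cochains and transfer}\label{tr}

This section recalls the transfer, and isolates the property that will
be proved by induction. Simplicial sets are identified with their
realisations, and products carry the compactly generated topology, so
that realisation commutes with finite products and with quotients
\cite{miln}.

Let $Y$ be a simplicial set with an involution $\iota$, and let $Y'$ be
an invariant simplicial subset. Write
$\pi\colon(Y,Y')\to(\oY,\oY')$ for the projection onto orbits. The
simplices of $\oY$ are the orbits of simplices of $Y$, so $\pi^*$
identifies $C^*(\oY,\oY')$ with the invariant cochains in $C^*(Y,Y')$.
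The cochain map $a\mapsto a+\iota^*a$ therefore induces the
\emph{transfer}
\[
\tau\colon H^*(Y,Y')\longrightarrow H^*(\oY,\oY').
\]
It commutes with the maps induced by inclusions, and with connecting
homomorphisms. It also satisfies
\begin{equation}\label{rules}
\pi^*\tau(a)=a+\iota^*a,\qquad
\tau\pi^*(u)=2u,\qquad
u\cdot\tau(a)=\tau(\pi^*(u)\cdot a).
\end{equation}
All three equations hold already for cochains; the last does so because
the simplicial map $\iota$ preserves the Alexander--Whitney product.

\begin{defn}\label{tame}
The pair $(Y,Y')$ is \emph{tame} if
\begin{enumerate}
\item $H^{od}(Y,Y')=0$,
\item $H^{ev}(\oY,\oY')$ is torsion free, and
\item $\tau\colon H^{ev}(Y,Y')\to H^{ev}(\oY,\oY')$ is onto.
\end{enumerate}
\end{defn}

\begin{rem}\label{conseq}
The equation $\tau\pi^*=2$ has two consequences. Condition (1) implies
that $2$ annihilates $H^{od}(\oY,\oY')$, and condition (2) implies that
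$\pi^*$ is injective on $H^{ev}(\oY,\oY')$. Given (2), condition (3)
therefore holds as soon as $\pi^*(u)$ has the form
$a+\iota^*a=\pi^*\tau(a)$ for every even dimensional $u$.
\end{rem}

\begin{lem}\label{ext}
Let $Y''\subset Y'\subset Y$ be invariant. If $(Y,Y')$ and $(Y',Y'')$
are tame, then so is $(Y,Y'')$, and for every $k$ there is a short
exact sequence
\[
0\longrightarrow H^k(\oY,\oY')\longrightarrow H^k(\oY,\oY'')
\longrightarrow H^k(\oY',\oY'')\longrightarrow0.
\]
\end{lem}
\begin{proof}
Consider the connecting homomorphism
$\delta\colon H^k(\oY',\oY'')\to H^{k+1}(\oY,\oY')$. If $k$ is even,
every element of its domain is a transfer $\tau(a)$, and
$\delta\tau(a)=\tau\delta(a)=0$ because $H^{k+1}(Y,Y')=0$. If $k$ is
odd, its domain is annihilated by $2$ and its codomain is torsion free.
So $\delta$ is always zero, which gives the short exact sequence.

The long exact sequence of $(Y,Y',Y'')$ shows that $H^{od}(Y,Y'')=0$,
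and supplies the upper row of a commutative ladder of short exact
sequences
\[
\begin{CD}
0@>>>H^{ev}(Y,Y')@>>>H^{ev}(Y,Y'')@>>>H^{ev}(Y',Y'')@>>>0\\
@.@VV{\tau}V@VV{\tau}V@VV{\tau}V\\
0@>>>H^{ev}(\oY,\oY')@>>>H^{ev}(\oY,\oY'')@>>>H^{ev}(\oY',\oY'')@>>>0.
\end{CD}
\]
The outer transfers are onto, hence so is the middle one. The outer
groups of the lower row are torsion free, hence so is the middle one.
\end{proof}

\section{Even complexes}\label{ev}

In this section, Lemma \ref{ext} is applied to a sequence of CW
complexes
\[
X_0\subset X_1\subset X_2\subset\cdots,
\]
where $X_0$ is a point and $X_n$ is obtained from $X_{n-1}$ by
attaching one cell, of even dimension $m_n>0$. The example to keep in
mind is $X_n=\bK P^n$, with $m_n=nd$.

The natural maps $|\Sing X_n|\to X_n$ from the singular complexes are
homotopy equivalences \cite{miln}, and $\spt$ preserves homotopy
equivalences, since a homotopy $f_t$ induces a homotopy $\spt(f_t)$. We
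may therefore assume that the $X_n$ are nested simplicial sets, with
$X_n/X_{n-1}$ based homotopy equivalent to $S^{m_n}$. Then
$Y_n:=X_n\times X_n$ is a simplicial set with involution, and
$\oY_n=\spt(X_n)$.

\begin{prop}\label{step}
For any $n\geq1$, the pair $(Y_n,Y_{n-1})$ is tame. Moreover,
$H^{od}(\oY_n,\oY_{n-1})$ consists of one copy of $\bZ/2$ in each
dimension $2i+m_n+1$ with $0<i<m_n/2$.
\end{prop}
\begin{proof}
Write $m=m_n$, and insert
$Z:=(X_n\times X_{n-1})\cup(X_{n-1}\times X_n)$ between $Y_{n-1}$ and
$Y_n$. By Lemma \ref{ext}, it suffices to treat the two resulting pairs
separately.

\emph{The pair $(Z,Y_{n-1})$.} The two halves of $Z$ meet in $Y_{n-1}$.
So $Z/Y_{n-1}$ is a wedge $W\vee W$, whose summands are interchanged by
$\iota$, and $\pi$ is the folding map onto $W$. Here
$W\simeq S^m\wedge(X_{n-1})_+$, whose reduced cohomology is torsion
free and even dimensional. For any class $u$ we have
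$\pi^*(u)=(u,u)=a+\iota^*a$, with $a=(u,0)$. The pair is therefore tame
by Remark \ref{conseq}, and it contributes nothing in odd dimensions.

\emph{The pair $(Y_n,Z)$.} The quotient $Y_n/Z$ is the smash square of
$X_n/X_{n-1}$, so it is equivariantly homotopy equivalent to
$S^m\wedge S^m$, the one-point compactification of $\bR^m\times\bR^m$.
In the coordinates $(v,w)=(x+y,x-y)$, the involution is
$(v,w)\mapsto(v,-w)$. Using polar coordinates for $w$, we see that
$\pi$ is the $(m+1)$-fold suspension of the double covering
$S^{m-1}\to\bR P^{m-1}$. Since $m$ is even, the reduced cohomology of
$\bR P^{m-1}$ consists of $\bZ/2$ in each dimension $2i$ with
$0<i<m/2$, and $\bZ$ in dimension $m-1$, where the covering has degree
$2$. After suspension, the copies of $\bZ/2$ lie in the stated odd
dimensions, and the only even dimensional group is $\bZ$, in dimension
$2m$. Its generator $u$ satisfies $\pi^*(u)=2a$, where $a$ generates
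$H^{2m}(S^m\wedge S^m)$. As $2a$ is invariant, so is $a$. Hence
$\pi^*(u)=a+\iota^*a$, and the pair is tame by Remark \ref{conseq}.
\end{proof}

Write $N(a):=a+\iota^*a$ for the \emph{norm} of a class $a$.

\begin{thm}\label{even}
For every $n\geq0$, the following statements hold.
\begin{enumerate}
\item The homomorphism $\pi^*$ maps $H^{ev}(\spt(X_n))$ isomorphically
onto the subring $\bZ+N(H^*(X_n\times X_n))$ of $H^*(X_n\times X_n)$.
\item The group $H^{od}(\spt(X_n))$ is a vector space over $\bZ/2$,
with a basis of classes $u_{i,j}$ of dimension $2i+m_j+1$, where
$1\leq j\leq n$ and $0<i<m_j/2$. These bases may be chosen so that
restriction to $\spt(X_{n-1})$ sends $u_{i,j}$ to $u_{i,j}$ if $j<n$,
and to $0$ if $j=n$.
\item The product of an odd dimensional class with any class of
positive dimension is zero.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{step}, Lemma \ref{ext}, and induction, every pair
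$(Y_n,Y_0)$ is tame. Since $Y_0$ is a point, $H^{ev}(\oY_n)$ is torsion
free, and its elements of positive dimension are all transfers. So
$\pi^*$ is injective on $H^{ev}(\oY_n)$, and $\pi^*\tau=N$ identifies
its image. This proves (1).

For $n\geq1$, Lemma \ref{ext} also gives a short exact sequence
\begin{equation}\label{oddses}
0\longrightarrow H^{od}(\oY_n,\oY_{n-1})\longrightarrow
H^{od}(\oY_n)\longrightarrow H^{od}(\oY_{n-1})\longrightarrow0,
\end{equation}
whose terms are vector spaces over $\bZ/2$ by Remark \ref{conseq}. Let
the $u_{i,n}$ be the images of the generators provided by Proposition
\ref{step}, and lift the classes $u_{i,j}$ with $j<n$ arbitrarily. This
proves (2) by induction.

Finally, let $u$ have odd dimension. Then $\pi^*(u)=0$, so
$u\cdot\tau(a)=0$ for all $a$, by \eqref{rules}. Thus $u$ annihilates
every class of positive even dimension. If $u'$ has odd dimension, then
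$uu'$ lies in the torsion free group $H^{ev}(\oY_n)$ and is annihilated
by $2$. So $uu'=0$, which proves (3).
\end{proof}

\section{Power sums and truncation}\label{ps}

This section specialises Theorem \ref{even} to $X_n=\bK P^n$, and
converts it into generators and relations.

Let $z$ generate $H^d(\bK P^\infty)$, and put $z_1=z\times1$ and
$z_2=1\times z$. By the K\"unneth formula, $H^*(\bK P^n\times\bK P^n)$
is the quotient
\[
P_n\;:=\;P/(z_1^{n+1},z_2^{n+1})\qquad\text{of}\qquad
P\;:=\;\bZ[z_1,z_2],
\]
and $\iota^*$ interchanges $z_1$ and $z_2$. Write $e_1=z_1+z_2$ and
$e_2=z_1z_2$, and embed $\bQ[g,h]$ in $P\otimes\bQ$ by setting $g=e_1$
and $h=2e_2$. Then
\begin{equation}\label{dict}
h^p/2^{p-1}=2e_2^p,\qquad g^qh^s/2^s=e_1^qe_2^s,\qquad
r_t=z_1^t+z_2^t,
\end{equation}
where the last equation holds because the power sums satisfy
\eqref{recur}.

\begin{lem}\label{alg}
The ring $A$ equals $\bZ+N(P)$, and so contains every $r_t$. For any
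$n\geq1$, the projection $P\to P_n$ maps $A$ onto $\bZ+N(P_n)$, with
kernel the ideal $(r_t:t>n)$ of $A$.
\end{lem}
\begin{proof}
As a module over $\bZ[e_1,e_2]$, the ring $P$ is generated by $1$ and
$z_1$, and $N$ is linear. So $N(P)$ is the ideal $(2,e_1)$ of
$\bZ[e_1,e_2]$. Hence $\bZ+N(P)$ is a ring, spanned additively by $1$
and the elements $2e_2^p$ and $e_1^qe_2^s$ with $p,q\geq1$ and
$s\geq0$. By \eqref{dict} it equals $A$, and its image in $P_n$ is
$\bZ+N(P_n)$.

It follows that $A$ is also spanned by $1$ and the norms
\begin{equation}\label{norms}
N(z_1^az_2^b)\;=\;r_ar_b-r_{a+b},\qquad a\geq b\geq0,\quad a>0.
\end{equation}
No two of these elements have a monomial in common. So $1$ and the
norms with $a\leq n$ are linearly independent in $P_n$, while the norms
with $a>n$ vanish there. The latter therefore span the kernel, and they
lie in $(r_t:t>n)$ by \eqref{norms}. Conversely, $r_t$ vanishes in
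$P_n$ for every $t>n$.
\end{proof}

Let $J_\infty$ denote the ideal
$(2u_{i,j},\,u_{i,j}u_{k,l},\,u_{i,j}h^p/2^{p-1},\,u_{i,j}g^qh^s/2^s)$
of $A[u_{i,j}]$, so that $J_n=J_\infty+(r_t,\,u_{i,t}:t>n)$. The next
result contains Theorem \ref{main}.

\begin{thm}\label{full}
For $1\leq n\leq\infty$, there are isomorphisms of graded rings
\[
H^*(\spt(\bK P^n))\;\cong\;A[u_{i,j}]/J_n,
\]
under which the restriction homomorphisms are the quotient maps. In
particular, for finite $n$, restriction induces an isomorphism
\[
H^*(\spt(\bK P^\infty))/(r_t,\,u_{i,t}:t>n)\;\cong\;
H^*(\spt(\bK P^n)).
\]
\end{thm}
\begin{proof}
Suppose that $n$ is finite. The definition of $J_n$ shows that
\[
A[u_{i,j}]/J_n\;=\;A/(r_t:t>n)\;\oplus\;
\bZ/2\,\langle u_{i,j}:j\leq n\rangle,
\]
where the first summand is a subring and the second annihilates all
elements of positive dimension. The first summand is
$H^{ev}(\spt(\bK P^n))$, by Lemma \ref{alg} and Theorem \ref{even}(1),
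and the second is $H^{od}(\spt(\bK P^n))$, by Theorem \ref{even}(2).
The remaining products agree by Theorem \ref{even}(3). Compatibility
with restriction follows from the naturality of $\pi^*$ and the choice
of the $u_{i,j}$.

The ideals $J_n$ and $J_\infty$ agree in dimensions $\leq nd$, so the
inverse system of rings $H^*(\spt(\bK P^n))$ is eventually constant in
each dimension, with limit $A[u_{i,j}]/J_\infty$. Its $\lim^1$ term is
therefore zero, and Milnor's exact sequence \cite[Theorem 3F.8]{hat}
identifies the limit with $H^*(\spt(\bK P^\infty))$.
\end{proof}

This completes the proof. The following remark is not needed for it,
and serves only to match our generators with the original ones.

\begin{rem}\label{compare}
The classes $g$ and $h$ of \cite[\S6]{bora} pull back to $z_1+z_2$ and
$2z_1z_2$, so they agree with ours by Theorem \ref{even}(1). The
torsion generators of \cite{bora} are the classes
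$\phi(c^i\times z^j)$. Here $c$ generates $H^2(\bR P^\infty)$, and
$\phi$ is the natural composition
\[
H^*(\bR P^\infty\times X)\xrightarrow{\delta}
H^{*+1}(B,\bR P^\infty\times X)\cong H^{*+1}(\spt(X),\varDelta)
\to H^{*+1}(\spt(X)),
\]
where $B=S^\infty\times_{\bZ/2}(X\times X)$ and $\varDelta$ is the
diagonal. These classes are a permissible choice for our $u_{i,j}$.

Indeed, by \eqref{oddses} it suffices that $\phi(c^i\times z^j)$ be
zero on $\spt(X_{j-1})$, which is clear, and nonzero on $\spt(X_j)$.
Put $m=jd$. The collapse $X_j\to S^m$ pulls a generator $\sigma$ of
$H^m(S^m)$ back to $z^j$. It is injective on $H^{od}(\spt(-))$, by
\eqref{oddses} and the proof of Proposition \ref{step}, so we may take
$X=S^m$. Then $H^{od}(\varDelta)=0$, and $H^{od}(B)=0$ by the
Leray--Serre spectral sequence, since $H^*(S^m\times S^m)$ is an even
dimensional permutation module. So $\phi$ maps onto
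$H^{2i+m+1}(\spt(S^m))\cong\bZ/2$. Its domain is spanned by
$c^i\times\sigma$ and $c^{i+m/2}\times1$, and $\delta$ annihilates the
latter because it extends over $B$. Hence $\phi(c^i\times\sigma)\neq0$.
\end{rem}

\section*{Appendix A}

For finite $n$, the proof uses only the cell dimensions and the
cohomology ring of $\bK P^n$. It therefore applies also to the
octonionic plane $\bO P^2$, with $d=8$ and $n=2$. For each of the three
planes, the even dimensional cohomology of the symmetric square has the
following additive basis.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
0&d&2d&3d&4d\\
\hline
1&g&g^2,\;h&gh/2&h^2/2\\
\hline
\end{array}
\]
Its products are determined by the notation, together with the
relations $g^3=3\cdot gh/2$ and $g\cdot gh/2=h^2/2$. The odd
dimensional cohomology consists of one copy of $\bZ/2$ in each of the
following dimensions.
\[
\renewcommand{\arraystretch}{1.25}
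\begin{array}{|c|c|c|}
\hline
&u_{i,1}&u_{i,2}\\
\hline
\bC P^2&\text{none}&7\\
\bH P^2&7&11,\,13,\,15\\
\bO P^2&11,\,13,\,15&19,\,21,\,\dots,\,31\\
\hline
\end{array}
\]

\end{document}
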